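\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\kt}{\mathfrak t}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Conical Sasaki-Einstein metrics]{Sasaki-Einstein metrics with conical singularities and arbitrary Reeb vector field}
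\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every K\"ahler cone, with any Reeb vector field, carries a Calabi-Yau cone metric with conical singularities along an invariant divisor. This removes the toric hypothesis from an existence theorem of de Borbon and Legendre, and no positivity or stability assumption takes its place. Up to rescaling the Reeb vector, one divisor serves the whole Reeb cone, with angles determined by the gradient of the volume function and smaller than any given number above $2\pi$. The angles can be taken below $2\pi$ exactly when the cone is of klt type.
\end{abstract}

\maketitle

\section{Introduction}

Sasaki-Einstein metrics are heavily obstructed. The cone must have a klt singularity, the Reeb vector must minimize the volume \cite{MSY}, and the polarized cone must be K-polystable. These conditions are also sufficient \cite{CS,Li}, and in the toric case the last one follows from the others \cite{FOW}. De Borbon and Legendre \cite{dBL} showed that on a toric cone with smooth link all obstructions disappear once cone angles, possibly larger than $2\pi$, are allowed along the toric divisors: every Reeb vector occurs. Berman \cite{Be2} solved the underlying real Monge-Amp\`ere equation for all convex cones, and Nghiem \cite{Ng} treated spherical log Fano cones. These existence results either use a large symmetry group or assume stability.

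In this paper we show that the phenomenon found in \cite{dBL} holds on every K\"ahler cone, including singular ones.

\subsection{Main results}
Let $X=\operatorname{Spec}R$ be a normal affine variety of dimension $n+1\ge2$, with an effective action of a compact torus $\bT$ of any rank $r$ and Lie algebra $\kt$. Write $R=\bigoplus_u R_u$ for the weight decomposition. We assume that $R_0=\C$ and that the weights span a strictly convex cone $\cC\subset\kt^*$. The unique fixed point $o$ is the apex. The cone over any compact Sasaki manifold is of this form \cite{vC}.

Let $\cC_0$ be the interior of $\cC$. The \emph{Reeb cone} $\cC_0^*$ is the interior of its dual. For $\tau\in\kt$, let $e^\tau\in\bT_\C$ be the element that multiplies $f\in R_u$ by $e^{\la u,\tau\ra/2}$, and let $\p_\tau$ generate the flow $e^{t\tau}$. For $\xi\in\cC_0^*$ put
\[
\vol(\xi)=\lim_{t\to0^+}t^{n+1}\sum_u e^{-t\la u,\xi\ra}\dim R_u,\qquad p(\xi)=-d\log\vol(\xi).
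\]
The function $\vol$ is homogeneous of degree $-n-1$, strictly log-convex, and tends to infinity at the boundary of $\cC_0^*$ \cite{MSY,LX}. Hence $\xi\mapsto p(\xi)$ is a bijection $\cC_0^*\to\cC_0$, homogeneous of degree $-1$, with $\la p(\xi),\xi\ra=n+1$.

A \emph{log volume form} is a measure $\mu=\prod_j|h_j|^{2a_j}|\Omega|^2$. Here $a_j\in\R$, and the rational functions $h_j$ and the rational top form $\Omega$ are eigenvectors of $\bT$. Its \emph{weight} $p\in\kt^*$ is defined by $(e^\tau)^*\mu=e^{\la p,\tau\ra}\mu$, and its \emph{boundary} is
\[
\Delta=-\Div\Omega-\sum_ja_j\Div h_j=\sum_a(1-\beta_a)D_a .
\]
The units of $R$ are constant, so $\Delta$ determines $\mu$ up to a factor. We call $2\pi\beta_a$ the cone angle along $D_a$. We use the usual notion of solution on a log pair, with $dd^c=i\p\bar\p$.

\begin{definition}\label{def}
A \emph{Calabi-Yau cone metric} on $(X,\Delta)$ with Reeb vector $\xi$ is a current $dd^c\rho$, where $\rho$ is a $\bT$-invariant plurisubharmonic (psh) function on $X$ such that:
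\begin{itemize}
\item $\rho\circ e^{t\xi}=e^t\rho$, and $\log\rho$ is locally bounded on $X\setminus\{o\}$;
\item $\rho$ is smooth on $U=X_{\rm reg}\setminus(\operatorname{Supp}\Delta\cup\{o\})$, and there $(dd^c\rho)^{n+1}$ is a positive constant multiple of $\mu$.
\end{itemize}
\end{definition}

The Ricci current of such a metric on $X_{\rm reg}$ is $2\pi[\Delta]$. Its link $\{\rho=1\}$ is Sasaki-Einstein away from $\Delta$ and the singular set.

\begin{theorem}\label{A}
For every $\xi\in\cC_0^*$ there is a $\bT$-invariant $\R$-divisor $\Delta$ such that $(X,\Delta)$ has a Calabi-Yau cone metric with Reeb vector $\xi$. Moreover:
\begin{enumerate}
\item Any such $\Delta$ has weight $p(\xi)$, so the divisor and its angles determine $\xi$. If $D_a$ is fixed pointwise by a circle, with primitive generator $v_a$ nonnegative on $\cC$, then $\beta_a=\la p(\xi),v_a\ra$.
\item Near any point of $X_{\rm reg}\setminus\{o\}$ where $\Delta$ has simple normal crossings and angles less than $2\pi$, the metric is uniformly equivalent to the model $\sum_a|z_a|^{2\beta_a-2}|dz_a|^2$.
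\item As $\xi$ ranges over a compact subset of $\cC_0^*$, the supports of the divisors $\Delta$ can be taken inside one fixed divisor.
\end{enumerate}
\end{theorem}

In Sasakian terms, every compact Sasaki manifold admits a Sasaki-Einstein metric with conical singularities that has the same Reeb vector field and the same complex cone. For toric $X$, Theorem \ref{A} gives back the existence statement and the angle formula of \cite{dBL}.

The second result provides a family on one divisor. Recall that $X$ is of \emph{klt type} if $(X,B)$ is klt near $o$ for some effective $\Q$-divisor (equivalently, $\R$-divisor) $B$.

\begin{theorem}\label{B}
Let $\delta>0$. There are $\ep>0$ and invariant divisors $\Delta_p$, depending affinely on $p\in\kt^*$, with the following property. For every $\xi$ with $|p(\xi)|<\ep$, the pair $(X,\Delta_{p(\xi)})$ has a Calabi-Yau cone metric with Reeb vector $\xi$ and all cone angles less than $2\pi(1+\delta)$. Moreover, the following are equivalent.
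\begin{enumerate}
\item $X$ is of klt type.
\item The family can be chosen with all cone angles less than $2\pi$.
\item $X$ has a Calabi-Yau cone metric with all cone angles at most $2\pi$.
\end{enumerate}
\end{theorem}

Since $p(t\xi)=p(\xi)/t$, this family meets every ray of the Reeb cone. In general the divisor cannot have normal crossings, even if the link is smooth; see Section \ref{quadric}.

Three features of the toric theorem are not proved here in general. We do not show that one divisor serves all of $\cC_0^*$ without rescaling. Along components of angle larger than $2\pi$ we obtain the conical volume form and Ricci current, but no two-sided comparison with the model. Finally, we make no uniqueness claim for the metric; for effective $\Q$-divisors see \cite{BBEGZ,HL}.

\subsection{Fibre integrals, barycenters and a minimax over divisors}
For quasi-regular $\xi$, with $\bT$ the circle it generates, existence is easy: one pulls back a toric metric by a Noether normalization. In that setting it is also well known that small cone angles force stability, through Tian's $\alpha$-invariant \cite{Ti,Be1}; see \cite{LXZ} for algebraic counterparts. For irregular $\xi$ the divisor must be invariant under a larger torus, and neither argument applies directly.

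Following \cite{AC,AJL,Li}, we pass to a weighted Monge-Amp\`ere equation on a fixed quasi-regular quotient. Birationally $X$ is a product $Z\times\bT_\C$, as in \cite{AH}. Along the fibres we use the barycenter condition, in the spirit of \cite{BB}, to bound the Ding integral by an integral $\int_Ze^{-\kappa w}d\nu$ with $w$ quasi-psh (Proposition \ref{fibre}). For small $\kappa$ this is uniformly finite, which gives Theorem \ref{B}. For large $\kappa$ it need not be finite. We then let the divisor depend on the potential, using the Ohsawa-Takegoshi theorem, and obtain the divisor and the metric together as a local saddle point.

\section{Calabi-Yau cone metrics on a quasi-regular quotient}

\subsection{Potentials and weighted energy}
Fix a primitive integral vector $\xi_0\in\cC_0^*$. It generates a $\C^*$-action, and $V=(X\setminus\{o\})/\C^*$ is a normal projective variety of dimension $n$. Choose eigenfunctions $f_0,\dots,f_d\in R$, of the same degree $k$ for $\xi_0$, that embed $V$ in $\mathbb P^d$. Put
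\[
\phi_0=\tfrac1k\log\sum_i|f_i|^2,\qquad\theta=dd^c\phi_0,\qquad P=\{u\in\cC:\la u,\xi_0\ra=1\}.
\]
A \emph{potential} is a function $\phi=\phi_0+v$ on $X\setminus\{o\}$, where $v$ is a $\bT$-invariant $\theta$-psh function on $V$. Its translates $\tau\cdot\phi=\phi\circ e^\tau$ are potentials, and $\tau\mapsto\phi(e^\tau x)$ is convex. Every potential is a decreasing limit of smooth ones, by \cite{CGZ} and averaging over $\bT$.

A smooth potential has a moment map $m_\phi\colon V\to P$, given by $\la m_\phi,\tau\ra=\p_\tau\phi$. The Duistermaat-Heckman measure $\mathrm{DH}=(m_\phi)_*(dd^c\phi)^n$ does not depend on $\phi$ and has support $P$. Up to a constant factor, $\vol(\xi)=\int_P\la u,\xi\ra^{-n-1}d\mathrm{DH}$.

Given $\xi\in\cC_0^*$, let $g(u)$ be the multiple of $\la u,\xi\ra^{-n-2}$ for which $g\,\mathrm{DH}$ is a probability measure. Its barycenter $b$ lies in the relative interior of $P$. Differentiating $\vol$ gives
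\begin{equation}\label{bary}
p(\xi)=\kappa b,\qquad\kappa=\la p(\xi),\xi_0\ra>0.
\end{equation}

Let $\cE$ be the set of potentials of finite energy. We use the following results of \cite{BWN,HL}; see also \cite[\S1]{Li}.
\begin{itemize}
\item The operator $\MA_g(\phi)=g(m_\phi)(dd^c\phi)^n$ extends to $\cE$, continuously along decreasing sequences. Its values are probability measures, uniformly comparable to $(dd^c\phi)^n$.
\item It has a primitive $E$ with $E(\phi_0)=0$ and $E(\phi+c)=E(\phi)+c$. The functional $E$ is nondecreasing and upper semicontinuous, and it is concave:
\begin{equation}\label{concave}
E(\phi')-E(\phi)\le\int_V(\phi'-\phi)\MA_g(\phi).
\end{equation}
\item If $f$ is continuous and invariant on $V$, and $\phi_t$ is the largest potential below $\phi+tf$, then
\begin{equation}\label{env}
E(\phi_t)=E(\phi)+t\int_Vf\,\MA_g(\phi)+o(t).
\end{equation}
\end{itemize}
Put $J(\phi)=\sup v-E(\phi)\ge0$. It is comparable to its unweighted version, so the standard theory \cite{BEGZ,BBEGZ} gives two further facts. First,
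\begin{equation}\label{IJ}
-\int_Vv\,\MA_g(\phi)\le CJ(\phi)\qquad\text{if }\sup v=0.
\end{equation}
Second, the set $\{\sup v=0,\ J\le M\}$ is compact in $L^1$. On it, $v\mapsto e^{-\kappa v}$ is continuous with values in $L^s$ of any resolution of $V$, for all $s<\infty$.

Let $\mu$ be a log volume form of weight $p$, and let $\kappa=\la p,\xi_0\ra$. The measure $e^{-\kappa\phi}\mu$ is $\C^*$-invariant. Write $[e^{-\kappa\phi}\mu]$ for the induced measure on $V$, and $I(\phi,\mu)$ for its mass. Then
\begin{equation}\label{transl}
E(\tau\cdot\phi)=E(\phi)+\la b,\tau\ra,\qquad I(\tau\cdot\phi,\mu)=e^{-\la p,\tau\ra}I(\phi,\mu).
\end{equation}
The first identity follows by differentiation for smooth $\phi$, and by approximation in general.

On a log resolution of $V$, the density of $[e^{-\kappa\phi_0}\mu]$ is locally a smooth positive function times a product of real powers of the $|z_a|$. So if $I(\phi_0,\mu)<\infty$, this density is in $L^q$ for some $q>1$. The equation to be solved is
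\begin{equation}\label{eq}
\MA_g(\phi)=\frac{[e^{-\kappa\phi}\mu]}{I(\phi,\mu)}.
\end{equation}

\begin{lemma}\label{C1}
Let $\phi$ be a potential with $v$ bounded, which is $C^1$ on a nonempty invariant Zariski open set. Then $\MA_g(\phi)=g(m_\phi)(dd^c\phi)^n$ on that set, and $(m_\phi)_*\MA_g(\phi)=g\,\mathrm{DH}$.
\end{lemma}
\begin{proof}
Smooth potentials decreasing to $\phi$ converge locally uniformly on the open set. By convexity along orbits, so do their moment maps. Both claims follow from Bedford-Taylor continuity, since $\MA_g(\phi)$ puts no mass on the complement.
\end{proof}

\subsection{Changing the Reeb vector field}
The next lemma is the correspondence of \cite{AC,AJL,Li}, in the form we need.

\begin{lemma}\label{dict}
Suppose $\la p,\xi\ra=n+1$. The rule $\{\rho=1\}\cap U=\{\phi=0\}\cap U$ is a bijection between Calabi-Yau cone metrics on $(X,\Delta)$ with Reeb vector $\xi$ and solutions of \eqref{eq} with $v$ bounded and $e^\phi$ smooth and strictly psh on $U$.
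\end{lemma}
\begin{proof}
Let $\eta\in\cC_0^*$. Consider invariant functions $\psi$ on $U$ such that $\psi\circ e^{t\eta}=\psi+t$, $e^\psi$ is smooth and strictly psh, and $\psi$ is bounded near each point of $X\setminus\{o\}$. Such a $\psi$ is psh, so it extends to $X\setminus\{o\}$ by normality. It differs by a bounded function from $\max_i\la u_i,\eta\ra^{-1}\log|f_i|^2$, where $u_i$ is the weight of $f_i$. By convexity along orbits, its moment map takes values in $\cC\cap\{\la\cdot,\eta\ra=1\}$.

Hence, for any other $\eta'\in\cC_0^*$, the function $\p_{\eta'}\psi$ lies between two positive constants. Each $\eta'$-orbit in $U$ therefore meets the strictly pseudoconvex hypersurface $\Sigma=\{\psi=0\}$ once, transversally. This defines a function of the same kind for $\eta'$.

Apply this to $\psi=\log\rho$ and $\phi$. Along $\Sigma$ we have $d\psi=d\phi/\la m_\phi,\xi\ra$, and the two Levi forms differ by the same factor. Thus
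\[
(dd^c\rho)^{n+1}=(n+1)\la m_\phi,\xi\ra^{-n-2}\,i\p\phi\wedge\bar\p\phi\wedge(dd^c\phi)^n\quad\text{along }\Sigma.
\]
By homogeneity, each of the two equations holds on $U$ if and only if the right-hand side is a constant multiple of $\mu$ along $\Sigma$. Lemma \ref{C1} completes the proof.
\end{proof}

\begin{proposition}\label{nec}
If $(X,\Delta)$ has a Calabi-Yau cone metric with Reeb vector $\xi$, then $\mu$ has weight $p(\xi)$ and locally finite mass on $X$. In particular all $\beta_a$ are positive.
\end{proposition}
\begin{proof}
Homogeneity gives $\la p,\xi\ra=n+1$. Let $\phi$ be given by Lemma \ref{dict}. Differentiate the second identity in \eqref{transl} at $\tau=0$, which is allowed because $m_\phi$ is bounded. By \eqref{eq} and Lemma \ref{C1} we get $p=\kappa\int m_\phi\,\MA_g(\phi)=\kappa b$. So $p$ and $p(\xi)$ are proportional and agree on $\xi$, hence equal. Since $\kappa>0$ and $I(\phi_0,\mu)<\infty$, the sets $\{\phi_0\le t\}$ have finite $\mu$-mass.
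\end{proof}

This proves item (1) of Theorem \ref{A}. Indeed, near a general point of a divisor $D_a=\{z_1=0\}$ fixed by a circle, $e^{tv_a}$ multiplies $|z_1|^2$ by $e^t$ and fixes the other coordinates. It therefore multiplies $\mu$ by $e^{t\beta_a}$.

\section{Proof of Theorem \ref{A}}

From now on $p=p(\xi)$. In Sections \ref{s:fibre} and \ref{s:minimax}, constants never depend on the potential, and they are uniform for $\xi$ in a compact set.

\subsection{Integrating along the orbits}\label{s:fibre}
Choose rational eigenfunctions $\chi_1,\dots,\chi_r$ whose weights form a basis of the weight lattice, and put $y_i=\log|\chi_i|^2$. Let $Z$ be a smooth projective variety with function field $\C(X)^\bT$. An invariant Zariski open set $X^\circ\subset X$ is equivariantly isomorphic to $Z^\circ\times\bT_\C$, with $Z^\circ\subset Z$ open and the $\chi_i$ as coordinates on the second factor. Potentials become functions $\phi(z,y)$.

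A log volume form $\nu$ on $Z$ (defined as above, for the trivial torus) gives a log volume form of weight $p$ on $X$,
\[
\mu_{p,\nu}=e^{\la p,y\ra}\,\nu\otimes|d\chi/\chi|^2,
\]
where $d\chi/\chi=\bigwedge_id\chi_i/\chi_i$. Its boundary is
\begin{equation}\label{family}
\Delta_\nu-\sum_ip_i\Div\chi_i,
\end{equation}
where $\Delta_\nu$ is the boundary of $\mu_{0,\nu}$. We write $I(\phi,\nu)=I(\phi,\mu_{p,\nu})$. By \eqref{bary}, for a suitable Lebesgue measure $dy$,
\begin{equation}\label{fubini}
I(\phi,\nu)=\int_Z\Big(\int_{\kt/\R\xi_0}e^{-\kappa(\phi(z,y)-\la b,y\ra)}dy\Big)d\nu(z).
\end{equation}

Fix a norm $|\tau|$ on $\kt/\R\xi_0$. For a potential $\phi$, consider the convex function
\[
\Phi(\tau)=\sup_V(\tau\cdot\phi-\phi_0).
\]

\begin{lemma}\label{Phi}
There are $c>0$ and $C_1\ge1$ such that, if $\phi\in\cE$ and $\sup v=0$, then $\Phi(\tau)-\la b,\tau\ra\ge c|\tau|-C_1J(\phi)$ for all $\tau$.
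\end{lemma}
\begin{proof}
By approximation we may assume that $\phi$ is smooth. Convexity along orbits gives $\Phi(\tau)\ge v(x)+\la m_\phi(x),\tau\ra$ for every $x\in V$. Since $b$ is interior to $P$, there is $c>0$ such that, for all $\tau$, the set $\{u:\la u-b,\tau\ra\ge c|\tau|\}$ has $g\,\mathrm{DH}$-measure at least $c$. Average the inequality against $\MA_g(\phi)$ over the preimage of this set, and use $v\le0$ and \eqref{IJ}.
\end{proof}

By \eqref{transl}, $J(\tau\cdot\phi)=\Phi(\tau)-\la b,\tau\ra-E(\phi)$. So $J$ attains a minimum among the translates of $\phi$. Call $\phi\in\cE$ \emph{centred} if $\sup v=0$ and this minimum is attained at $\phi$, that is, $\Phi(\tau)\ge\la b,\tau\ra$ for all $\tau$. The last condition is closed in $L^1$, by Hartogs' lemma. Note that $\phi_0$ is centred.

\begin{proposition}\label{fibre}
There is a K\"ahler form $\omega_Z$ on $Z$, independent of $\xi$, with the following property. For every centred $\phi$ there is an $\omega_Z$-psh function $w$ with $\sup w=0$ such that, for all $\nu$,
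\[
I(\phi,\nu)\le Ce^{\kappa J(\phi)/2}\int_Ze^{-\kappa w}d\nu .
\]
\end{proposition}
\begin{proof}
Choose a very ample line bundle $H$ on $Z$ and sections $s_H,s_i$ such that each $f_i$ is $s_i/s_H$ times a monomial in $\chi$. Shrink $Z^\circ$ so that $s_H$ does not vanish on it. Fix a metric on $H$ with positive curvature $k\omega_Z$ and $|s_H|\le1$. Put
\[
\tilde\phi=\phi+\tfrac1k\log|s_H|^2\le\phi,\qquad\phi^u(z)=\inf_y\big(\tilde\phi(z,y)-\la u,y\ra\big).
\]
Kiselman's minimum principle \cite{Ki} shows that $\phi^u$ is $\omega_Z$-psh on $Z^\circ$, or identically $-\infty$. It is bounded above by $\frac1k\log\sum|s_i|^2$, so it extends to $Z$. It is concave in $u$, and equal to $-\infty$ for $u\notin P$.

Fix a smooth volume form $dV$ of mass one on $Z$. The function $G(u)=\int_Z\phi^udV$ is concave, and $\phi^u\le G(u)+C$. By Legendre duality on each fibre,
\[
\tilde\phi(z,y)\le G^*(y)+C,\qquad\text{where }G^*(y)=\sup_{u\in P}\big(G(u)+\la u,y\ra\big).
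\]
Hence $\tau\cdot\phi-\phi_0\le G^*(\tau)+C$ on a fixed compact subset of $X^\circ$ with nonempty interior. The supremum of a $\theta$-psh function exceeds its supremum on such a set by at most a constant. Therefore
\[
\Phi\le G^*+C.
\]

As $\phi$ is centred, Lemma \ref{Phi} gives
\[
\Phi(\tau)-\la b,\tau\ra\ge\max\{0,\,c|\tau|-C_1J(\phi)\}\ge\frac{c|\tau|}{2C_1}-\frac{J(\phi)}2.
\]
If $\la u,\xi_0\ra=1$ and $|u-b|<c/(2C_1)$, it follows that $G^*(\tau)-\la u,\tau\ra\ge-J(\phi)/2-C$ for all $\tau$. By duality for the concave function $G$,
\begin{equation}\label{G}
G(u)\ge-J(\phi)/2-C
\end{equation}
on this open ball.

Take the vertices $b_1,\dots,b_r$ of a fixed simplex in the ball, with mean $b$. Then
\[
\phi(z,y)-\la b,y\ra\ge\max_i\big(\phi^{b_i}(z)+\la b_i-b,y\ra\big).
\]
A translation in $y$ replaces the $r$ numbers $\phi^{b_i}(z)$ by their mean $W(z)$. So the inner integral in \eqref{fubini} is at most $Ce^{-\kappa W(z)}$. The function $W$ is $\omega_Z$-psh, and $\sup W\ge\int W\,dV\ge-J(\phi)/2-C$ by \eqref{G}. Take $w=W-\sup W$.
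\end{proof}

\subsection{Fixing the Reeb vector field}\label{s:minimax}
Given log volume forms $\nu_1,\dots,\nu_N$ on $Z$, and $c$ in the standard simplex, the geometric mean $\nu_c=\prod\nu_j^{c_j}$ is again a log volume form.

\begin{proposition}\label{minimax}
Let $A\ge0$ and $M\ge1+4A/\kappa$. Suppose that $I(\phi_0,\nu_j)<\infty$ for all $j$, and that:
\begin{enumerate}
\item[(a)] $\log I(\phi_0,\nu_c)\ge-A$ for all $c$;
\item[(b)] for every centred $\phi$ with $J(\phi)\le M$, there is $j$ with $\log I(\phi,\nu_j)\le\kappa J(\phi)/2+A$.
\end{enumerate}
Then for some $c$, equation \eqref{eq} with $\mu=\mu_{p,\nu_c}$ has a solution in $\cE$.
\end{proposition}
\begin{proof}
Put
\[
\cD(\phi)=-\kappa E(\phi)-\min_c\log I(\phi,\nu_c).
\]
By \eqref{bary} and \eqref{transl}, $\cD$ is unchanged by translations and by adding constants. Let $\cK$ be the compact set of centred potentials with $J\le M$. Since $\nu_c\le\sum\nu_j$, the density of $[e^{-\kappa\phi_0}\mu_{p,\nu_c}]$ depends continuously on $c$ in $L^q$, for some $q>1$. Hence $I(\phi,\nu_c)$ is jointly continuous for $\phi\in\cK$, and $\cD$ has a minimizer $\phi$ on $\cK$. By (b) and (a),
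\[
\kappa J(\phi)/2-A\le\cD(\phi)\le\cD(\phi_0)\le A,
\]
so $J(\phi)\le M-1$. Centring does not increase $J$, so $\phi$ minimizes $\cD$ among all potentials with $J\le M$.

Let $f$ and $\phi_t$ be as in \eqref{env}. Since $|\phi_t-\phi|\le|t|\sup|f|$, we have $J(\phi_t)\le M$ for small $t$. Let $c_t$ minimize $I(\phi+tf,\nu_c)$, and let $\pi_c$ be the probability measure proportional to $[e^{-\kappa\phi}\mu_{p,\nu_c}]$. Using $\phi_t\le\phi+tf$, we get
\begin{align*}
0\le\cD(\phi_t)-\cD(\phi)&\le-\kappa\big(E(\phi_t)-E(\phi)\big)-\log\frac{I(\phi+tf,\nu_{c_t})}{I(\phi,\nu_{c_t})}\\
&=\kappa t\int_Vf\,\big(\pi_{c_t}-\MA_g(\phi)\big)+o(t).
\end{align*}
As $t\to0$, every limit point of $c_t$ minimizes $I(\phi,\nu_c)$. By the equality case of H\"older's inequality, all minimizers $c$ give the same measure $\pi_c$. Letting $t\to0$ from both sides gives $\MA_g(\phi)=\pi_c$.
\end{proof}

\begin{proposition}\label{weak}
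Let $\Xi\subset\cC_0^*$ be compact. There are finitely many log volume forms on $Z$ such that, for each $\xi\in\Xi$, some of them satisfy the hypotheses of Proposition \ref{minimax}.
\end{proposition}
\begin{proof}
Let $0<\kappa_1\le\kappa\le\kappa_2$ on $\Xi$. The Ohsawa-Takegoshi theorem \cite[Ch.~13]{De} provides an integer $\ell$ and a constant $C$ with the following property. For every $\omega_Z$-psh $w$ with $\sup w=0$ there is $s\in H^0(Z,\ell H)$ with
\begin{equation}\label{OT}
\sup_Z|s|=1,\qquad\int_Z|s|^2e^{-2\kappa_2w}dV\le C.
\end{equation}
Indeed, extend a unit vector from a point where $w=0$, and divide by $\sup|s|\ge1$.

Choose a $\Q$-divisor $B\sim_\Q-K_Z+\frac\ell2H$ with simple normal crossing support and coefficients less than $1/2$. A difference of two general very ample divisors, divided by a large integer, will do. Let $\nu_*$ be a log volume form with boundary $B-\frac\ell2\Div s_H$. Then $\nu_*=|s_H|^\ell F\,dV$ with $F\in L^2(dV)$. For $s$ with $\sup|s|=1$, put
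\[
\nu_s=|s/s_H^\ell|\,\nu_*=|s|\,F\,dV.
\]

Proposition \ref{fibre}, \eqref{OT} and the Cauchy-Schwarz inequality give a constant $A$ such that, for every $\xi\in\Xi$ and every $\phi$ centred for $\xi$, some $s$ satisfies
\begin{equation}\label{good}
\log I(\phi,\nu_s)<\kappa J(\phi)/2+A.
\end{equation}
Also, $\int_Z\log|s|\,dV\ge-C$ whenever $\sup|s|=1$. Restrict \eqref{fubini} to a fixed ball in $Z^\circ$ on which $F$ is bounded below, and apply Jensen's inequality. After increasing $A$, we find that (a) holds for every geometric mean of forms $\nu_s$.

Only now do we fix $M=1+4A/\kappa_1$. Consider the pairs $(\xi,\phi)$ with $\xi\in\Xi$, $\phi$ centred for $\xi$, and $J(\phi)\le M$. Changing $g$ to $g'$ changes $J(\phi)$ by at most $C\sup|g-g'|\,J(\phi)$. So $J$ is jointly lower semicontinuous, and the set of pairs is compact.

For fixed $s$, condition \eqref{good} is open in this set. Indeed, it implies $I(\phi_0,\nu_s)<\infty$, because $\phi\le\phi_0$. On a fixed log resolution, the exponents in the density of $[e^{-\kappa\phi_0}\mu_{p,\nu_s}]$ are affine in $p$. This density therefore varies continuously in $L^q$ for nearby $\xi$, and $I(\phi,\nu_s)$ is jointly continuous there.

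Thus finitely many sections $s$ suffice for all pairs. For a given $\xi$, keep those with $I(\phi_0,\nu_s)<\infty$.
\end{proof}

Propositions \ref{minimax} and \ref{weak} give a solution of \eqref{eq} for every $\xi$, with boundary as in item (3) of Theorem \ref{A}. The next proposition completes the proof of the theorem.

\subsection{Regularity and cone angles}

\begin{proposition}\label{reg}
Let $\phi\in\cE$ solve \eqref{eq}, with $I(\phi_0,\mu)<\infty$. Then $\phi$ defines a Calabi-Yau cone metric on $(X,\Delta)$ satisfying item (2) of Theorem \ref{A}.
\end{proposition}

We follow the scheme of \cite[Appendix B]{BBEGZ} and \cite{GP}, and give the extra terms caused by the weight. Laplacian estimates with a general weight appear in \cite{HL}.

\begin{proof}
The measure $(dd^c\phi)^n$ has an $L^q$ density for some $q>1$, so $v$ is bounded \cite{EGZ,BEGZ}.

\emph{Step 1: reference metrics.} Take a canonical, hence equivariant, log resolution of $(X\setminus\{o\},\Delta)$ that is an isomorphism over the simple normal crossing locus \cite{BM}. Its quotient by $\C^*$ is a compact orbifold $Y$. There is an invariant function $\psi\le0$, with logarithmic poles along the exceptional divisor $\Gamma$, such that $\theta+dd^c\psi$ agrees off $\Gamma$ with a K\"ahler metric $\omega$ on $Y$. The equation reads
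\[
\MA_g(\phi)=e^{-\kappa v}\prod_a|s_a|^{2\beta_a-2}dV_Y,
\]
where the $s_a$ cut out an invariant simple normal crossing divisor and all $\beta_a>0$. All Hermitian metrics are taken invariant.

Guenancia and P\u aun \cite[\S\S3--5]{GP} construct K\"ahler metrics $\omega_\ep=\omega+dd^c\zeta_\ep\ge\omega/2$, converging to a metric with cone angles $2\pi\beta_a$ along the components with $\beta_a<1$, and functions $\Psi_\ep$, with the following properties. The functions $\zeta_\ep$, $\Psi_\ep$ and
\[
F_\ep=\log\Big(\prod_{\beta_a<1}(|s_a|^2+\ep^2)^{\beta_a-1}dV_Y\big/\omega_\ep^n\Big)
\]
are uniformly bounded, and $\alpha_\ep=C\omega_\ep+dd^c\Psi_\ep$ satisfies
\[
\alpha_\ep\ge0,\qquad dd^cF_\ep\ge-\alpha_\ep,\qquad i\Theta(\omega_\ep)\ge-\alpha_\ep\otimes\mathrm{Id}.
\]
Their computations are local, so they hold in orbifold charts.

Both $\zeta_\ep$ and $\Psi_\ep$ are linear combinations of functions $\int_0^{|s_a|^2}((\ep^2+x)^\gamma-\ep^{2\gamma})\,dx/x$ with $\gamma>0$. By invariance of the divisor, $\p_\tau|s_a|^2=\lambda|s_a|^2$ with $\lambda$ smooth. So $\p_\tau$ applied to $\zeta_\ep$, $\Psi_\ep$, $\psi$ or $\log(|s_a|^2+\ep^2)$ is uniformly bounded. We also have
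\begin{equation}\label{Lie}
|\mathcal L_{\p_\tau}\omega_\ep|_{\omega_\ep}\le C.
\end{equation}
Indeed, the only unbounded terms of $\omega_\ep$ are multiples of $(|s_a|^2+\ep^2)^{\beta_a-1}Q_a$, with $Q_a=|s_a|^{-2}\,i\p|s_a|^2\wedge\bar\p|s_a|^2$, and $\pm\mathcal L_{\p_\tau}Q_a\le C(Q_a+|s_a|^2\omega)$.

\emph{Step 2: approximation.} Take smooth invariant $\theta$-psh functions $v_\ep$ decreasing to $v$. We look for an invariant K\"ahler metric $\omega'=\theta+\ep\omega+dd^cv'$ with
\begin{equation}\label{approx}
g(m')\,\omega'^n=e^{v'-(\kappa+1)v_\ep}\prod_a(|s_a|^2+\ep^2)^{\beta_a-1}dV_Y.
\end{equation}
Here $m'$ is the moment map of $\omega'$. Its image is independent of $v'$ and close to $P$, so $g(m')$ is bounded above and below. The functions $\p_\tau v'$ and $\p_\tau v_\ep$ are differences of moment maps, hence uniformly bounded.

Solutions are uniformly bounded. The total mass of \eqref{approx} bounds $\int e^{v'}$ on a fixed ball, and hence $\sup v'$. For the lower bound, \cite{EGZ} gives a bounded $\theta$-psh function $\underline v$ whose Monge-Amp\`ere measure is a multiple of $\prod_{\beta_a<1}|s_a|^{2\beta_a-2}dV_Y$. For large $C$ we have $\omega'^n\le\frac12(\theta+dd^c\underline v)^n$ on $\{v'<\underline v-C\}$. By the comparison principle this set is empty.

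\emph{Step 3: Laplacian estimate.} Let $\square'$ and $\square_\ep$ denote the traces of $dd^c$ for $\omega'$ and $\omega_\ep$. Put $t=\tr_{\omega_\ep}\omega'$, $t'=\tr_{\omega'}\omega_\ep$ and $h=-\log g$. Then
\[
f:=\log\frac{\omega'^n}{\omega_\ep^n}=h(m')+v'-(\kappa+1)v_\ep+\sum_{\beta_a>1}(\beta_a-1)\log(|s_a|^2+\ep^2)+F_\ep
\]
is bounded above. By \cite[proof of Proposition 2.1]{GP},
\begin{equation}\label{AY}
\square'(\log t+\Psi_\ep)\ge\square_\ep f/t-Ct'.
\end{equation}
Choose a basis of $\kt$, with vector fields $\p_i$. Let $m_i$ be the components of $m'$, and $h_i$ the partial derivatives of $h$. Put
\[
L=\square'-\sum_ih_i(m')\p_i,\qquad S=\sum_i|\p m_i|^2_{\omega'}.
\]
Since $dd^cm_i=\mathcal L_{\p_i}\omega'$, estimate \eqref{Lie} gives $\square_\ep m_i=\p_it+O(t)$. Also $|\p m_i|^2_{\omega_\ep}\le t\,|\p m_i|^2_{\omega'}$. Hence
\[
\square_\ep h(m')/t\ge\sum_ih_i(m')\,\p_i\log t-C-CS.
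\]
For the other terms of $f$, use that $v'$ and $\log(|s_a|^2+\ep^2)$ are $C\omega_\ep$-psh, that $1/t\le t'$, and that $\tr_{\omega_\ep}\alpha\le t\tr_{\omega'}\alpha$ for the semipositive forms $\alpha=\alpha_\ep$ and $\alpha=\theta+dd^cv_\ep$. Then \eqref{AY} becomes
\[
L\big(\log t+2\Psi_\ep+(\kappa+1)v_\ep\big)\ge-C(1+t'+S).
\]

Next take the Lie derivative of \eqref{approx} along $\p_i$. Since $\p_im_j=\p_jm_i$, this gives $Lm_i=O(1)$. Thus $L\sum m_i^2\ge2S-C$. Finally, off $\Gamma$ we have $\omega'\ge\omega_\ep+dd^c(v'-\psi-\zeta_\ep)$, so $L(v'-\psi-\zeta_\ep)\le C-t'$. For large $A_1$ and $A_2$, the function
\[
\Lambda=\log t+2\Psi_\ep+(\kappa+1)v_\ep+A_1\sum m_i^2-A_2(v'-\psi-\zeta_\ep)
\]
therefore satisfies $L\Lambda\ge t'-C$. It tends to $-\infty$ along $\Gamma$. At its maximum $t'\le C$, so $t\le e^ft'^{\,n-1}\le C$ there. We conclude that
\begin{equation}\label{lap}
\omega'\le Ce^{-A_2\psi}\omega_\ep.
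\end{equation}

For fixed $\ep$, equation \eqref{approx} is solvable by the continuity method, deforming its smooth right-hand side. The linearization $L-1$ is invertible, and the maximum principle bounds $v'$. The computation above, with the reference metric $\theta+\ep\omega$ and without $\psi,\zeta_\ep,\Psi_\ep$, bounds the Laplacian. This bounds $v'$ in $C^{1,\gamma}$, and so bounds the density of $\omega'^n$ in $C^\gamma$. By \cite{Wa}, a solution with bounded Laplacian and positive H\"older density is $C^{2,\gamma}$, with estimates. Schauder theory gives the rest.

\emph{Step 4: the limit.} By \eqref{lap}, a subsequence of the $v'$ converges to a bounded $\theta$-psh function $v_\infty$, in $C^{1,\gamma}_{\rm loc}$ over $U$. By Lemma \ref{C1},
\[
\MA_g(\phi_0+v_\infty)=e^{v_\infty-v}\MA_g(\phi).
\]
Applying \eqref{concave} twice gives $\int(v_\infty-v)(e^{v_\infty-v}-1)\MA_g(\phi)\le0$. Hence $v_\infty=v$. So $v$ has locally bounded Laplacian over $U$, and it is smooth there by \cite{Wa} and Schauder theory. Lemma \ref{dict} now gives the Calabi-Yau cone metric $dd^c\rho$.

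\emph{Step 5: cone angles.} Work near a point as in item (2), with model metric $\omega_\beta$, putting $\beta_a=1$ for the remaining coordinates. By \eqref{lap}, $dd^c\phi\le C\omega_\beta$. On each coordinate line, $\phi$ is bounded and $0\le\phi_{z_a\bar z_a}\le C|z_a|^{2\beta_a-2}$. The Riesz representation in one variable gives $|\phi_{z_a}|\le C|z_a|^{\beta_a-1}$, that is, $|d\phi|_{\omega_\beta}\le C$.

Along $\Sigma=\{\phi=0\}$, split a $(1,0)$-vector of unit $\omega_\beta$-length as $\sigma+\lambda\p_\xi^{1,0}$ with $\p\phi(\sigma)=0$. Then $\lambda$ is bounded, since $\la m_\phi,\xi\ra$ is bounded below. The vector $\sigma$ has bounded length, since $\p_\xi$ is tangent to the $D_a$. The value of $dd^c\rho$ on the original vector is $dd^c\phi(\sigma,\bar\sigma)/\la m_\phi,\xi\ra$ plus a fixed multiple of $|\lambda|^2$. Thus $dd^c\rho\le C\omega_\beta$ along $\Sigma$. Flowing by $\xi$ for a bounded time gives the same bound near the given point. The two volume forms are comparable, so the opposite bound follows.
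\end{proof}

\section{Proof of Theorem \ref{B}}

\subsection{Fixing the divisor}

\begin{proposition}\label{small}
Let $\nu$ be a log volume form of finite mass on $Z$. Then for all sufficiently small $p\in\cC_0$, the divisor \eqref{family} carries a Calabi-Yau cone metric whose Reeb vector $\xi$ satisfies $p(\xi)=p$.
\end{proposition}
\begin{proof}
The density of $\nu$ is in $L^q$ for some $q>1$. By H\"older's inequality and \cite{Ti}, there is $\kappa_0>0$ such that $\int e^{-\kappa_0w}d\nu$ is uniformly bounded over $\omega_Z$-psh functions with $\sup w=0$. As $\omega_Z$ does not depend on $\xi$, neither does $\kappa_0$. If $\la p,\xi_0\ra\le\kappa_0$, Proposition \ref{fibre} shows that the single form $\nu$ satisfies the hypotheses of Proposition \ref{minimax} for large $A$. Now apply Proposition \ref{reg}.
\end{proof}

It remains to choose $\nu$. Log volume forms and their masses are unchanged by blowing up $Z$.

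\begin{lemma}\label{delta}
For $0<\delta<1$, there is $\nu$ of finite mass such that all coefficients of $\Delta_\nu$ exceed $-\delta$.
\end{lemma}
\begin{proof}
Let $D\subset X$ be an invariant prime divisor. The restriction of $\ord_D$ to $\C(Z)$ is either trivial, or equal to $e_D\ord_Q$ for a prime divisor $Q$ over $Z$ and an integer $e_D\ge1$. If $D$ meets $X^\circ$, then $Q$ lies on $Z$ and $e_D=1$. After blowing up $Z$, the finitely many other $D$ give divisors $Q_i$ that lie on $Z$ and have simple normal crossings.

By invariance, $\ord_D(\sum h_u\chi^u)=\min_u\ord_D(h_u\chi^u)$ for $h_u\in\C(Z)$. So $\ord_D$ is a monomial valuation in $\chi_1,\dots,\chi_r$ and a local equation $z_1$ of $Q$. The form $dz_1/z_1\wedge dz_2\wedge\dots\wedge d\chi/\chi$ therefore has a simple pole along $D$. If $B$ is the boundary of $\nu$, it follows that $D$ has coefficient $1-e_D(1-\ord_QB)$ in $\Delta_\nu$. When the restriction is trivial, the same argument gives coefficient $1$.

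Fix an integer $e$ larger than all the $e_D$. Take $B=(1-1/e)\sum Q_i+B'\sim_\Q-K_Z$, where $B'$ is a difference of general very ample divisors divided by an integer larger than $1/\delta$. Then $B$ has simple normal crossing support and coefficients less than $1$, so $\nu$ has finite mass. The coefficients of $\Delta_\nu$ exceed $-\delta$ by the formula above.
\end{proof}

Lemma \ref{delta} and Proposition \ref{small} prove the first part of Theorem \ref{B}.

\subsection{Cones of klt type}
The implication $(2)\Rightarrow(3)$ is clear. If (3) holds, then $\Delta$ is effective, $K_X+\Delta\sim_\R0$, and $\mu$ has locally finite mass by Proposition \ref{nec}. So $(X,\Delta)$ is klt, which gives (1). The implication $(1)\Rightarrow(2)$ follows from Proposition \ref{small} and the next lemma.

\begin{lemma}
If $X$ is of klt type, there is $\nu$ of finite mass such that $\Delta_\nu$ is effective and its support contains the supports of all the $\Div\chi_i$.
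\end{lemma}
\begin{proof}
By assumption there are $l\ge2$ and $\sigma\in H^0(X,-lK_X)$ such that the measure $|\sigma|^{-2/l}$ is integrable near $o$. Let $f\in R$ be a nonzero eigenfunction vanishing on the supports of the $\Div\chi_i$. Replacing $\sigma$ by $f$ times a high power of $\sigma$, we may assume that $f$ divides $\sigma$.

Decompose $\sigma=\sum\sigma_j$ into eigensections, all divisible by $f$. The measure $(\sum|\sigma_j|^2)^{-1/l}$ is integrable near $o$. By scaling, its mass on $\{\phi_0\le t\}$ grows at most exponentially in $t$. Multiply $\sum|\sigma_j|^2$ by a high power of $1+\sum|f_i|^2$. The result is again a sum of squares of eigensections divisible by $f$, so we may assume that the total mass is finite.

Fix a rational top form $\alpha$ on $Z$ and write $\sigma_j=h_j\chi^{u_j}(\alpha\wedge d\chi/\chi)^{-l}$ with $h_j\in\C(Z)$. Then
\[
\int_Z\Big(\int_\kt e^{-K(z,y)/l}dy\Big)|\alpha|^2<\infty,\qquad K(z,y)=\max_j\big(\log|h_j(z)|^2+\la u_j,y\ra\big).
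\]
The function $K$ is Lipschitz in $y$, uniformly in $z$. So the inner integral is at least a constant times $e^{-\inf_yK/l}$. By linear programming duality,
\[
\inf_yK=\max_\lambda\sum_j\lambda_j\log|h_j|^2,
\]
where $\lambda$ runs over the vertices of the rational polytope $\{\lambda\ge0,\ \sum\lambda_j=1,\ \sum\lambda_ju_j=0\}$.

Let $N$ be a common denominator of these vertices, and put $h_\lambda=\prod h_j^{N\lambda_j}$. We have shown that $\int_Z(\sum|h_\lambda|^2)^{-1/(lN)}|\alpha|^2<\infty$. For independent complex Gaussian coefficients $a_\lambda$, the mean of $|\sum a_\lambda h_\lambda|^{-2/(lN)}$ is a finite constant times $(\sum|h_\lambda|^2)^{-1/(lN)}$, because $lN\ge2$. Hence
\[
\nu=\Big|\sum a_\lambda h_\lambda\Big|^{-2/(lN)}|\alpha|^2
\]
has finite mass for almost every $(a_\lambda)$. Finally, $lN\Delta_\nu$ is the divisor of the regular section $\sum a_\lambda\prod_j\sigma_j^{N\lambda_j}$, which is divisible by $f$.
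\end{proof}

\section{Examples}

\subsection{Toric cones}
Here $Z$ is a point and every invariant divisor is fixed by a circle. The vector $p(\xi)$ is $n+1$ times the barycenter of $\cC\cap\{\la\cdot,\xi\ra=1\}$. Up to the normalization of $\xi$, the identity $\beta_a=\la p(\xi),v_a\ra$ is the formula of \cite{dBL}.

\subsection{A quadric cone}\label{quadric}
Let $X=\{x_1y_1+x_2y_2+x_3y_3=0\}\subset\C^6$, with its diagonal torus of rank four. Then $Z=\mathbb P^1$, with homogeneous coordinates $q_i=x_iy_i$ subject to $q_1+q_2+q_3=0$. If $\Omega$ is the residue form, then $|q_1q_2q_3|^{-4/3}|\Omega|^2$ has weight zero. It comes from a form $\nu$ with boundary $\frac23\sum\{q_i=0\}$, which has finite mass. Take the $\chi_i$ to be monomials. By Proposition \ref{small}, every ray of the Reeb cone is realized, with cone angles close to $2\pi/3$ along the six coordinate hyperplane sections.

No invariant prime divisor $D$ has normal crossings on $X\setminus\{o\}$. To see this, note that $X$ is factorial, so $D$ is cut out by an eigenfunction $f$. For reasons of weight, $f$ is nonzero on at most one of the six coordinate axes. Say it vanishes on the $y_1$-axis. In the chart $y_1\ne0$, it is a power of $y_1$ times an irreducible homogeneous polynomial in $x_2,x_3,y_2,y_3$. Normal crossings would force this polynomial to be linear. The four variables have distinct weights, so it would be one of them, say $x_2$. But $\{x_2=0\}$ is singular and locally irreducible along the $y_2$-axis.

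If $\xi$ generates $\bT$, any divisor preserved by the Reeb flow is $\bT$-invariant. The empty divisor serves only one Reeb vector. So normal crossings cannot be required in Theorem \ref{A}.

\subsection{Cones that are not of klt type}
Let $L_1,L_2$ be line bundles of degrees $d_1,d_2>0$ on a curve of positive genus. Let $X$ be the total space of $L_1^*\oplus L_2^*$ with the zero section contracted. The link is smooth and the singularity is not rational, so $X$ is not of klt type. Here $\vol(\xi)=(d_1\xi_2+d_2\xi_1)/(\xi_1^2\xi_2^2)$. Theorem \ref{A} gives a Calabi-Yau cone metric for all $\xi_1,\xi_2>0$. Along the two divisors fixed by circles, the cone angles are given by
\[
\beta_1=\frac2{\xi_1}-\frac{d_2}{d_1\xi_2+d_2\xi_1},\qquad\beta_2=\frac2{\xi_2}-\frac{d_1}{d_1\xi_2+d_2\xi_1}.
\]
By Theorem \ref{B}, some cone angle always exceeds $2\pi$, and the excess can be made arbitrarily small on every ray of the Reeb cone.

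\begin{thebibliography}{BBEGZ}
\bibitem[AH]{AH} K. Altmann, J. Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006).
\bibitem[AC]{AC} V. Apostolov, D. Calderbank, \emph{The CR geometry of weighted extremal K\"ahler and Sasaki metrics}, Math. Ann. 379 (2021).
\bibitem[AJL]{AJL} V. Apostolov, S. Jubert, A. Lahdili, \emph{Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki metrics}, arXiv:2104.09709.
\bibitem[Be1]{Be1} R. Berman, \emph{A thermodynamical formalism for Monge-Amp\`ere equations, Moser-Trudinger inequalities and K\"ahler-Einstein metrics}, Adv. Math. 248 (2013).
\bibitem[Be2]{Be2} R. Berman, \emph{Conical Calabi-Yau metrics on toric affine varieties and convex cones}, arXiv:2005.07053.
\bibitem[BB]{BB} R. Berman, B. Berndtsson, \emph{Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse 22 (2013).
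\bibitem[BBEGZ]{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).
\bibitem[BWN]{BWN} R. Berman, D. Witt Nystr\"om, \emph{Complex optimal transport and the pluripotential theory of K\"ahler-Ricci solitons}, arXiv:1401.8264.
\bibitem[BM]{BM} E. Bierstone, P. Milman, \emph{Resolution except for minimal singularities I}, Adv. Math. 231 (2012).
\bibitem[BEGZ]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).
\bibitem[CS]{CS} T. Collins, G. Sz\'ekelyhidi, \emph{Sasaki-Einstein metrics and K-stability}, Geom. Topol. 23 (2019).
\bibitem[CGZ]{CGZ} D. Coman, V. Guedj, A. Zeriahi, \emph{Extension of plurisubharmonic functions with growth control}, J. Reine Angew. Math. 676 (2013).
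\bibitem[dBL]{dBL} M. de Borbon, E. Legendre, \emph{Toric Sasaki-Einstein metrics with conical singularities}, arXiv:2005.03502.
\bibitem[De]{De} J.-P. Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.
\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009).
\bibitem[FOW]{FOW} A. Futaki, H. Ono, G. Wang, \emph{Transverse K\"ahler geometry of Sasaki manifolds and toric Sasaki-Einstein manifolds}, J. Differential Geom. 83 (2009).
\bibitem[GP]{GP} H. Guenancia, M. P\u aun, \emph{Conic singularities metrics with prescribed Ricci curvature: general cone angles along normal crossing divisors}, J. Differential Geom. 103 (2016).
\bibitem[HL]{HL} J. Han, C. Li, \emph{On the Yau-Tian-Donaldson conjecture for generalized K\"ahler-Ricci soliton equations}, Comm. Pure Appl. Math. 76 (2023).
\bibitem[Ki]{Ki} C. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978).
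\bibitem[Li]{Li} C. Li, \emph{Notes on weighted K\"ahler-Ricci solitons and application to Ricci-flat K\"ahler cone metrics}, arXiv:2107.02088.
\bibitem[LX]{LX} C. Li, C. Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. 1 (2018).
\bibitem[LXZ]{LXZ} Y. Liu, C. Xu, Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022).
\bibitem[MSY]{MSY} D. Martelli, J. Sparks, S.-T. Yau, \emph{Sasaki-Einstein manifolds and volume minimisation}, Comm. Math. Phys. 280 (2008).
\bibitem[Ng]{Ng} T.-T. Nghiem, \emph{K-stable valuations and Calabi-Yau metrics on affine spherical varieties}, arXiv:2405.05833.
\bibitem[Ti]{Ti} G. Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987).
\bibitem[vC]{vC} C. van Coevering, \emph{Examples of asymptotically conical Ricci-flat K\"ahler manifolds}, Math. Z. 267 (2011).
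\bibitem[Wa]{Wa} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations}, Math. Res. Lett. 19 (2012).
\end{thebibliography}

\end{document}
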